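\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Maximum principles in discrete conformal geometry by linear interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the maximum principle of Luo-Xu-Zheng for Euclidean discrete conformal structures.
The weighted Delaunay labels form a convex set in the inverse radii, so the principle follows by differentiating the curvature along one line segment.
An explicit substitution then gives the hyperbolic maximum principle and the discrete Schwarz-Ahlfors lemma.
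We also deduce the rigidity of infinite Delaunay triangulations of the hyperbolic plane, with no bounds on angles or edge lengths.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many uniqueness and convergence theorems for discrete conformal maps rest on a comparison of two metrics around a single vertex.
Such maximum principles are known for Thurston's circle packings \cite{He}, for vertex scalings \cite{LSW,DGM}, and for inversive distance circle packings \cite{LXZhang}.
Luo-Xu-Zheng \cite{LXZ} proved a common generalization, in both Euclidean and hyperbolic background geometry.

The infinitesimal version is easy: at a weighted Delaunay metric, the curvature of a vertex decreases as its neighbors grow.
As Dai-Ge-Ma \cite{DGM} point out, the difficulty is to join two given metrics by a monotone path of Delaunay metrics.
The proofs in \cite{LSW,DGM,LXZ} get around it by an extremal argument in which one vertex is perturbed at a time, with a case analysis of degenerate triangles.
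In this paper we show that the straight segment in the coordinates $1/r_i$ is such a path.

\subsection{The Euclidean maximum principle}

Let $(S,\mathcal{T})$ be a triangulated surface with vertices $V$ and edges $E$.
Throughout, $\varepsilon:V\to\{0,1\}$ and $\eta:E\to\mathbb{R}_{\geq0}$ are weights with
\begin{equation}\label{Eq: SC}
\varepsilon_i\varepsilon_j+\eta_{ij}>0\quad\text{for all } v_iv_j\in E.
\end{equation}
They are \textit{regular} if no two adjacent triangles $\triangle v_1v_2v_3$, $\triangle v_1v_2v_4$ have $\varepsilon_1=\dots=\varepsilon_4=1$, $\eta_{12}=1$ and $\eta_{13}=\eta_{23}=\eta_{14}=\eta_{24}=0$.

\begin{definition}[\cite{Glickenstein,GT}]
A Euclidean label $f:V\to\mathbb{R}$, with $r_i=e^{f_i}$, determines the edge lengths
\begin{equation}\label{Eq: length}
l_{ij}^2=\varepsilon_ir_i^2+\varepsilon_jr_j^2+2\eta_{ij}r_ir_j .
\end{equation}
It defines a \textit{PL metric} if every face satisfies the strict triangle inequalities, and it is a \textit{generalized label} if every face satisfies the weak ones.
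For two labels $f,\bar f$ we put $w=\bar f-f$ and write $\bar l=w*l$.
\end{definition}

A degenerate triangle has the angle $\pi$ at one vertex, called its flat vertex, and the angle $0$ at the others.
The curvature $K_i$ of an interior vertex is $2\pi$ minus the angle sum at $v_i$.

Place a non-degenerate face $\triangle v_iv_jv_k$ in the plane, and let $\pi_a(p)=|p-v_a|^2-\varepsilon_ar_a^2$.
The center $c_{ijk}$ is the point at which $\pi_i=\pi_j=\pi_k$.
Let $h_{ij,k}$ be its signed distance from the line $v_iv_j$, counted positive on the side of $v_k$.
For a degenerate face, put $h_{ij,k}=-\infty$ if $v_k$ is the flat vertex, and $h_{ij,k}=+\infty$ otherwise.
An interior edge $v_iv_j$ with opposite vertices $v_k,v_{k'}$ is \textit{weighted Delaunay} if
\begin{equation}\label{Eq: Delaunay}
h_{ij,k}\geq-h_{ij,k'},
\end{equation}
and \textit{strictly} so if the inequality is strict.
This is the condition of \cite[Definition 2.8]{LXZ}, where it is written with arctangents.
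A label is weighted Delaunay if all interior edges are.

Let $(P_n,\mathcal{T})$ be the star with interior vertex $v_0$ and faces $\triangle v_0v_jv_{j+1}$, where $v_1,\dots,v_n$ are indexed cyclically.

\begin{theorem}\label{Thm: E}
Let the weights on $(P_n,\mathcal{T})$ be regular, and let $l$ and $\bar l=w*l$ come from weighted Delaunay generalized labels.
If $K_0(l)\geq K_0(\bar l)$, then
\[
w_0\leq\max_{1\leq j\leq n}w_j,
\]
with equality only if $w$ is constant.
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.1]{LXZ} with $r$ and $\bar r$ interchanged.
In its announcement \cite[Theorem 1.2]{LXZ}, the curvature inequality is misprinted in the opposite direction.
Indeed, enlarging the central circle of the regular hexagonal packing raises $K_0$ and has $w_0>0=w_j$.
\end{remark}

\subsection{The hyperbolic maximum principle and the Schwarz-Ahlfors lemma}

A hyperbolic label $f:V\to\mathbb{R}$ determines radii $\rho_i\geq 0$ and edge lengths by
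\begin{equation}\label{Eq: length-H}
\sinh\rho_i=\varepsilon_ie^{f_i},\qquad
\cosh l_{ij}=\cosh\rho_i\cosh\rho_j+\eta_{ij}e^{f_i+f_j}.
\end{equation}
It defines a \textit{PH metric} if every face is a non-degenerate hyperbolic triangle.
Let $u_i=f_i$ if $\varepsilon_i=0$, and $u_i=\ln\tanh(\rho_i/2)$ if $\varepsilon_i=1$.
In this setting $\bar l=w*l$ means $w=\bar u-u$.

We use the hyperboloid model $\mathbb{H}^2\subset\mathbb{R}\times\mathbb{R}^2$, in which
\[
\cosh d(X,Y)=\langle X,Y\rangle=X^0Y^0-X'\cdot Y'.
\]
The center of a face is the vector $C_{ijk}$ with $\langle C_{ijk},v_a\rangle=\cosh\rho_a$ for $a=i,j,k$, and its face-circle is $\{X\in\mathbb{H}^2:\langle C_{ijk},X\rangle=1\}$.
Lay out the two faces at an edge $v_iv_j$ on opposite sides of it.
The edge is \textit{weighted Delaunay} if
\begin{equation}\label{Eq: Delaunay-H}
\langle C_{ijk},v_{k'}\rangle\geq\cosh\rho_{k'}.
\end{equation}
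This is the condition of \cite{LXZ} that the circle at $v_{k'}$ overlaps the face-circle by at most a right angle. See also Remark \ref{Rem: h}.

\begin{theorem}[{\cite[Theorem 1.4]{LXZ}}]\label{Thm: H}
Let the weights on $(P_n,\mathcal{T})$ be regular, and let $l$ and $\bar l=w*l$ be weighted Delaunay PH metrics.
\begin{description}
\item[(a)] If $K_0(l)\geq K_0(\bar l)$ and $w_0>0$, then $w_0<\max_{1\le j\le n}w_j$.
\item[(b)] If $K_0(l)\leq K_0(\bar l)$ and $w_0<0$, then $w_0>\min_{1\le j\le n}w_j$.
\end{description}
\end{theorem}

\begin{theorem}[Discrete Schwarz-Ahlfors lemma, {\cite[Theorem 1.5]{LXZ}}]\label{Thm: SA}
Let $f,\bar f$ define weighted Delaunay PH metrics $l,\bar l$ on a compact triangulated surface with boundary, with regular weights.
If $K(l)\geq K(\bar l)$ at the interior vertices and $f\geq\bar f$ at the boundary vertices, then $f\geq\bar f$ everywhere.
The same holds with all three inequalities reversed.
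\end{theorem}

\subsection{Infinite triangulations of the hyperbolic plane}

For $\varepsilon\equiv0$, condition \eqref{Eq: Delaunay-H} is the usual Delaunay condition, and $\bar l=w*l$ is the vertex scaling
\[
\sinh\frac{\bar l_{ij}}{2}=e^{(w_i+w_j)/2}\sinh\frac{l_{ij}}{2}.
\]

\begin{theorem}\label{Thm: IR}
Let $\varepsilon\equiv0$, and let $l$ and $\bar l=w*l$ be Delaunay PH metrics.
Suppose that $l$ comes from a locally finite geodesic triangulation of the whole plane $\mathbb{H}^2$ and that $K(\bar l)\leq0$.
Then $w\leq0$.
In particular, if $\bar l$ also comes from such a triangulation, then $\bar l=l$.
\end{theorem}

The last assertion is proved in \cite[Theorem 1.6]{LXZ} when all angles are at least $\delta$ and all edges are shorter than $\delta^3/8192$.
A rigidity theorem without such bounds, formulated for convex hulls in $\mathbb{H}^3$, is due to Zhao and, independently, to Luo-Luo; see \cite[Theorem 1.5]{LLRZ}.
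Our purpose here is to give an elementary proof.

\subsection{Organization of the paper}

Section \ref{Sec: convex} establishes the convexity of the set of weighted Delaunay labels, and Section \ref{Sec: E} deduces Theorem \ref{Thm: E}.
Theorems \ref{Thm: H} and \ref{Thm: SA} are proved in Section \ref{Sec: H}, and Theorem \ref{Thm: IR} in Section \ref{Sec: IR}.
The proofs use only linear algebra and trigonometry. References are given for credit only.

\section{Weighted Delaunay labels in the inverse radii}\label{Sec: convex}

From now on we describe a Euclidean label by $\kappa_i=1/r_i$, and we use the convention $\eta_{ii}=-\varepsilon_i$.

\subsection{Formulas for one triangle}

For a face $\triangle v_iv_jv_k$, let $N$ be the symmetric $3\times3$ matrix $(\eta_{ab})$, let $\Delta=\det N$, and let $M$ be the adjugate of $N$. Thus
\begin{gather*}
M_{kk}=\varepsilon_i\varepsilon_j-\eta_{ij}^2,\qquad
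M_{ij}=\varepsilon_k\eta_{ij}+\eta_{ik}\eta_{jk}\geq0,\\
\Delta=-\varepsilon_kM_{kk}+\varepsilon_i\eta_{jk}^2+\varepsilon_j\eta_{ik}^2+2\eta_{ij}\eta_{ik}\eta_{jk}.
\end{gather*}
Define $Q=\kappa^TM\kappa$, $H_k=(M\kappa)_k$ and $m_{ij}=\kappa_i\kappa_jl_{ij}$.
The $2\times2$ minors of $M$ are given by $\operatorname{adj}M=\Delta N$, whence
\begin{equation}\label{Eq: Jacobi}
H_k^2-M_{kk}Q
=\Delta(\varepsilon_j\kappa_i^2+2\eta_{ij}\kappa_i\kappa_j+\varepsilon_i\kappa_j^2)
=\Delta m_{ij}^2 .
\end{equation}
The following formulas are due to Glickenstein \cite{Glickenstein} and Xu \cite{Xu}. We include a derivation.

\begin{lemma}\label{Lem: triangle}
The weak triangle inequalities are equivalent to $Q\geq0$, and the strict ones to $Q>0$. If $Q\geq0$, then
\begin{equation}\label{Eq: h}
h_{ij,k}=\frac{H_k}{m_{ij}\sqrt Q},
\end{equation}
where for $Q=0$ we have $H_k\neq0$ and the quotient is read as $\pm\infty$.
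If $Q>0$ and $\theta_i$ is the angle at $v_i$, then
\begin{equation}\label{Eq: variation}
\frac{\partial\theta_i}{\partial f_j}=\frac{h_{ij,k}}{l_{ij}}
\qquad\text{and}\qquad h_{ij,k}+h_{ik,j}>0.
\end{equation}
\end{lemma}

\begin{proof}
Let $(i,j,k)=(0,1,2)$ and scale so that $\kappa_0=1$.
For $a,b\in\{1,2\}$ put $m_a=m_{0a}$, $y_a=\varepsilon_0\kappa_a+\eta_{0a}>0$, $d_a=y_a/m_a$, and
\[
G_{ab}=\tfrac12\kappa_a\kappa_b(l_{0a}^2+l_{0b}^2-l_{ab}^2)
=\varepsilon_0\kappa_a\kappa_b+\eta_{0a}\kappa_b+\eta_{0b}\kappa_a-\eta_{ab}.
\]
Then $G_{aa}=m_a^2$.
Expanding gives the first identity below, and differentiating it in $\kappa_2$ gives the second:
\[
Q=G_{11}G_{22}-G_{12}^2,\qquad H_2=y_2G_{11}-y_1G_{12}.
\]
The triangle inequalities say that $|G_{12}|\leq m_1m_2$, which proves the first assertion.
When they hold, $G_{12}=m_1m_2\cos\theta_0$, so that
\[
\sqrt Q=m_1m_2\sin\theta_0,\qquad H_2=m_1^2m_2(d_2-d_1\cos\theta_0).
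\]

Suppose $Q>0$ and put $v_0$ at the origin.
The equations $\pi_a(c)=\pi_0(c)$ for the center read $c\cdot v_a/l_{0a}=d_a$.
Hence $h_{01,2}\sin\theta_0=d_2-d_1\cos\theta_0$, which is \eqref{Eq: h}.
Adding the symmetric formula gives $h_{01,2}+h_{02,1}=(d_1+d_2)\tan(\theta_0/2)>0$.
Differentiating $\cos\theta_0=G_{12}/(m_1m_2)$ gives
\[
\frac{\partial\theta_0}{\partial\kappa_1}=-\frac{H_2}{m_1^2\sqrt Q}=-\frac{h_{01,2}}{\kappa_1l_{01}},
\]
which proves \eqref{Eq: variation}.

If $Q=0$, name the flat vertex $v_0$.
Then $\theta_0=\pi$, so $H_2>0$ and likewise $H_1>0$.
Since $\sum_a\kappa_aH_a=Q=0$, we have $H_0<0$.
These are the signs required in \eqref{Eq: h}.
\end{proof}

\subsection{Convexity}

Call an edge $v_iv_j$ \textit{separated} if $\eta_{ij}>\varepsilon_i\varepsilon_j$, that is, if $M_{kk}<0$.
By \eqref{Eq: SC}, every other edge has $\varepsilon_i=\varepsilon_j=1$ and $\eta_{ij}\leq1$.

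A face with a separated edge $v_iv_j$ has $\Delta>0$.
Indeed, in the formula for $\Delta$ all terms are non-negative, the first is positive if $\varepsilon_k=1$, and the last is positive if $\varepsilon_k=0$, by \eqref{Eq: SC}.
In terms of the linear form $\sigma_k=H_k/\sqrt\Delta$, identity \eqref{Eq: Jacobi} becomes
\begin{equation}\label{Eq: cone}
|M_{kk}|\,Q=\Delta\,(m_{ij}^2-\sigma_k^2).
\end{equation}

\begin{lemma}\label{Lem: segment}
If $\kappa,\bar\kappa$ are non-proportional generalized labels on a triangle, then $Q>0$ on the open segment between them.
\end{lemma}

\begin{proof}
If no edge is separated, the entries of $M$ are non-negative.
They are not all zero, since a zero diagonal forces $\eta_{ij}=\eta_{ik}=\eta_{jk}=1$.
So $Q>0$ for every label.

Suppose $v_iv_j$ is separated.
The binary quadratic form $m_{ij}^2$ has determinant $M_{kk}<0$, so it equals $\alpha^2-\beta^2$ for independent linear forms $\alpha,\beta$ in $\kappa_i,\kappa_j$.
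It is positive on the positive quadrant, so we may take $\alpha>0$ there.
As $\sigma_k$ involves $\kappa_k$, the forms $\alpha,\beta,\sigma_k$ are linear coordinates.
By \eqref{Eq: cone}, a label is generalized exactly when it lies in the round cone $\alpha\geq\sqrt{\beta^2+\sigma_k^2}$.
The open segment between two non-proportional points of this cone lies in its interior, where $Q>0$.
\end{proof}

\begin{lemma}\label{Lem: edge}
Consider a generalized label and an interior edge $v_iv_j$ with opposite vertices $v_k,v_{k'}$.
\begin{description}
\item[(a)] If the edge is not separated, it is weighted Delaunay. For regular weights it is strictly so.
\item[(b)] If the edge is separated, it is weighted Delaunay if and only if the linear form
\[
L_{ij}=\sigma_k+\sigma_{k'}
\]
is non-negative at $\kappa$, and strictly so if and only if $L_{ij}(\kappa)>0$.
Here $\sigma_k$ and $\sigma_{k'}$ are computed in the two faces at $v_iv_j$.
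\end{description}
\end{lemma}

\begin{proof}
(a) In this case
\[
H_k=(1-\eta_{ij}^2)\kappa_k+(\eta_{ik}+\eta_{ij}\eta_{jk})\kappa_i+(\eta_{jk}+\eta_{ij}\eta_{ik})\kappa_j\geq0.
\]
Equality forces $\eta_{ij}=1$ and $\eta_{ik}=\eta_{jk}=0$, and then $\varepsilon_k=1$ by \eqref{Eq: SC}.
Regularity says that this does not happen in both faces. Now use \eqref{Eq: h}.

(b) By \eqref{Eq: h} and \eqref{Eq: cone}, $h_{ij,k}=\Phi(\sigma_k)$ and $h_{ij,k'}=\Phi(\sigma_{k'})$ for the same function
\[
\Phi(x)=\frac{\sqrt{\eta_{ij}^2-\varepsilon_i\varepsilon_j}}{m_{ij}}\cdot\frac{x}{\sqrt{m_{ij}^2-x^2}} .
\]
It is an odd, strictly increasing map from $[-m_{ij},m_{ij}]$ onto $[-\infty,+\infty]$.
\end{proof}

The two lemmas immediately give the following.

\begin{corollary}\label{Cor: convex}
The weighted Delaunay generalized labels form a convex set in the coordinates $\kappa$.
\end{corollary}

\begin{remark}
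For separated edges, the linearity of the Delaunay inequality is known.
It goes back to Penner \cite{Penner} for $\varepsilon\equiv0$, and it underlies the polyhedral cones of Lutz \cite{Lutz} and Bobenko-Lutz \cite{BL}. See also Zhu \cite{Zhu} for inversive distance circle packings.
We have not seen it used to prove a maximum principle.
\end{remark}

\section{The maximum principle in Euclidean background geometry}\label{Sec: E}

Theorem \ref{Thm: E} is equivalent to the following statement, since $w_j\leq w_0$ means $\bar\kappa_j/\bar\kappa_0\geq\kappa_j/\kappa_0$.

\begin{theorem}\label{Thm: E2}
Let $\kappa,\bar\kappa$ be weighted Delaunay generalized labels on $(P_n,\mathcal{T})$ with regular weights.
If $\bar\kappa_j/\bar\kappa_0\geq\kappa_j/\kappa_0$ for all $j$, with at least one strict inequality, then $K_0(\bar\kappa)>K_0(\kappa)$.
\end{theorem}

\begin{proof}
Scale so that $\kappa_0=\bar\kappa_0=1$, and put
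\[
\delta=\bar\kappa-\kappa\geq0,\qquad J=\{j:\delta_j>0\}\neq\emptyset,\qquad \kappa(t)=\kappa+t\delta .
\]
By Corollary \ref{Cor: convex}, $\kappa(t)$ is a weighted Delaunay generalized label for $0\leq t\leq1$, and $K_0(\kappa(t))$ is continuous in $t$.
Faces with no vertex in $J$ do not change.
The others are non-degenerate for $0<t<1$ by Lemma \ref{Lem: segment}.
For such $t$, \eqref{Eq: variation} gives
\begin{equation}\label{Eq: derivative}
\frac{d}{dt}K_0(\kappa(t))=\sum_{j\in J}\frac{h_{0j,j-1}+h_{0j,j+1}}{l_{0j}}\cdot\frac{\delta_j}{\kappa_j(t)},
\end{equation}
and every term is non-negative by \eqref{Eq: Delaunay}.
It remains to find a positive term.

Put $y_j=\varepsilon_0\kappa_j+\eta_{0j}$, so that $y_0=0$ and $y_j>0$ for $j\geq1$.
Let $\mu=\max_{j\geq1}\delta_j/y_j>0$.
If every $j\geq 1$ attains this maximum, then $J=\{1,\dots,n\}$.
The numerators in \eqref{Eq: derivative} then have a positive sum, by the inequality in \eqref{Eq: variation} applied to each face.

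Otherwise, choose $j\in J$ that attains the maximum while one of $j\pm1$ does not.
If $v_0v_j$ is not separated, its term is positive by Lemma \ref{Lem: edge} (a).
Suppose it is separated, and write $L=L_{0j}$.
The vector $\delta-\mu y$ vanishes at $0$ and at $j$, and its entries at $j\pm1$ are non-positive and not both zero.
The coefficients of $L$ at $j\pm1$ are negative, so $L(\delta-\mu y)>0$.
On each face, $y-\varepsilon_0\kappa$ is the column of $N$ indexed by $0$.
Since $MN=\Delta I$, the forms $H_{j\pm1}$ vanish on it, and so $L(y)=\varepsilon_0L(\kappa)\geq0$.
Therefore $L(\delta)>0$, and $L(\kappa(t))>0$ for $t>0$.
By Lemma \ref{Lem: edge} (b), the term of index $j$ is positive.
\end{proof}

\section{The maximum principle in hyperbolic background geometry}\label{Sec: H}

As in \cite{He,DW,LXZ}, we view a hyperbolic star as a Euclidean one by placing $v_0$ at the center of the Poincar\'e disk.
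A single formula covers all values of $\varepsilon$.

\subsection{The associated Euclidean label}

For a hyperbolic label $f$, put
\[
s_i=e^{-f_i},\qquad q_i=s_i\cosh\rho_i=\sqrt{s_i^2+\varepsilon_i},\qquad \tau_i=\frac{1}{q_i+s_i}.
\]
Then \eqref{Eq: length-H} reads
\begin{equation}\label{Eq: Gram}
s_is_j\cosh l_{ij}=q_iq_j+\eta_{ij},
\end{equation}
and this also holds for $i=j$, with $l_{ii}=0$.

\begin{lemma}\label{Lem: transfer}
Let $l$ be a PH metric on $(P_n,\mathcal{T})$.
The Euclidean label $\kappa_i=s_i\cosh l_{0i}+q_i$, with the same weights, defines a PL metric with the same angles at $v_0$.
It is weighted Delaunay if and only if $l$ is, and
\begin{equation}\label{Eq: ratio}
\frac{\kappa_j}{\kappa_0}=\frac{q_j+\eta_{0j}\tau_0}{s_0},\qquad 1\leq j\leq n.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{Eq: ratio} follows from \eqref{Eq: Gram} and $\kappa_0=1/\tau_0$.
Lay out two adjacent faces in $\mathbb{H}^2$ with $v_0=(1,0,0)$ and $v_i=(\cosh l_{0i},x_i)$.
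Put $r_i=1/\kappa_i$ and $z_i=s_ir_ix_i\in\mathbb{R}^2$.
For vertices of a common face, possibly equal, \eqref{Eq: Gram} gives
\[
z_i\cdot z_j=r_ir_j\bigl[(\kappa_i-q_i)(\kappa_j-q_j)-q_iq_j-\eta_{ij}\bigr]
=1-q_ir_i-q_jr_j-\eta_{ij}r_ir_j .
\]
Hence $|z_i-z_j|$ is the length \eqref{Eq: length}.
Since $z_0=0$ and $z_j$ is a positive multiple of $x_j$, the angles at $v_0$ agree.

Let $C=(C^0,C')$ be the hyperbolic center of one of the two faces, so that $C^0=q_0/s_0$. Put $c=C'/(1+C^0)$.
We have $C^0/(1+C^0)=q_0r_0$ and $\pi_i(c)=|c|^2-2c\cdot z_i+1-2q_ir_i$.
So at each of the four vertices,
\begin{align*}
s_i\bigl(\langle C,v_i\rangle-\cosh\rho_i\bigr)
&=\kappa_i(1+C^0)(q_0r_0-q_ir_i-c\cdot z_i)\\
&=\tfrac12\kappa_i(1+C^0)\bigl(\pi_i(c)-\pi_0(c)\bigr).
\end{align*}
Thus $c$ is the Euclidean center $c_{0jk}$ of the same face, and \eqref{Eq: Delaunay-H} for the common edge $v_0v_j$ says that $(\pi_{k'}-\pi_0)(c_{0jk})\geq0$.
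This is equivalent to \eqref{Eq: Delaunay}.
Indeed, let $\nu$ be the unit normal of the edge pointing toward $z_k$.
The affine function $\pi_{k'}-\pi_0$ vanishes at $c_{0jk'}$ and increases in the direction $\nu$, while $c_{0jk}-c_{0jk'}=(h_{0j,k}+h_{0j,k'})\nu$.
\end{proof}

\begin{remark}\label{Rem: h}
In the Klein model the hyperbolic center is $C'/C^0=(1+1/\cosh\rho_0)\,c$, with the same factor for both faces.
So \eqref{Eq: Delaunay-H} also agrees with the definition by signed distances from the hyperbolic centers to the edge.
\end{remark}

\subsection{Proofs of Theorems \ref{Thm: H} and \ref{Thm: SA}}

\begin{proof}[Proof of Theorem \ref{Thm: H}]
Part (b) is part (a) with $l$ and $\bar l$ interchanged.
For (a), suppose that $\lambda=e^{w_0}>1$ and that $w_j\leq w_0$ for all $j$.
We have $\tau_i=e^{u_i}$ if $\varepsilon_i=1$ and $\tau_i=e^{u_i}/2$ if $\varepsilon_i=0$. Hence $\bar\tau_i=e^{w_i}\tau_i$. Moreover,
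\[
2q_i\tau_i=1+\varepsilon_i\tau_i^2,\qquad 2s_i\tau_i=1-\varepsilon_i\tau_i^2 .
\]
It follows that
\[
\bar q_j\geq q_j/\lambda,\qquad \eta_{0j}\bar\tau_0\geq\eta_{0j}\tau_0/\lambda,\qquad \bar s_0\leq s_0/\lambda .
\]
For the first inequality, note that $\bar q_j\geq q_j$ if $w_j\leq0$, and $\bar q_j\bar\tau_j\geq q_j\tau_j$ if $w_j>0$.
The second is strict if $\eta_{0j}>0$, and the third is strict if $\varepsilon_0=1$. By \eqref{Eq: SC}, one of these cases occurs.
So \eqref{Eq: ratio} gives $\bar\kappa_j/\bar\kappa_0>\kappa_j/\kappa_0$ for all $j\geq 1$.
By Lemma \ref{Lem: transfer} and Theorem \ref{Thm: E2}, $K_0(\bar l)>K_0(l)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: SA}]
Since $u_i$ is strictly increasing in $f_i$, we have $w\leq0$ on the boundary.
A positive maximum of $w$ would be attained at an interior vertex, which Theorem \ref{Thm: H} (a) forbids.
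The second assertion follows by symmetry.
\end{proof}

\section{Rigidity of infinite Delaunay triangulations}\label{Sec: IR}

We use Ahlfors's comparison with a slightly smaller disk \cite{Ahlfors}, which was also used in discrete settings in \cite{He,DW,LXZ}.
The neighbors of the extremal vertex may lie outside the smaller disk.
To handle them without estimates, we use the familiar fact that inversion turns a flat Delaunay star into a convex polygon; compare \cite{PS}.

\begin{proof}[Proof of Theorem \ref{Thm: IR}]
We may take $f\equiv0$, $\bar f=w$ and $\eta_{ij}=\cosh l_{ij}-1$.
Regard the vertices as points of $\mathbb{H}^2$ by means of $l$, and suppose that $w>0$ at some vertex $o$.
For $t>0$ put
\[
\phi_i=1-t\langle o,v_i\rangle .
\]
Only finitely many $\phi_i$ are positive.
So for small $t$, the function $e^{w_i}\phi_i$ attains a maximum greater than $1$, say at $v_0$.
Let $v_1,\dots,v_n$ be the neighbors of $v_0$, and apply an isometry so that $v_0=(1,0,0)$.

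\textbf{Step 1: flat comparison metrics.}
Write $v_j=(1+\eta_{0j},\,\eta_{0j}p_j)$ with $p_j\in\mathbb{R}^2$.
From $\langle v_j,v_j\rangle=1$ and $\langle v_j,v_k\rangle=1+\eta_{jk}$, where $k=j\pm1$, we get
\[
|p_j|^2=1+\frac{2}{\eta_{0j}},\qquad |p_j-p_k|^2=\frac{2\eta_{jk}}{\eta_{0j}\eta_{0k}} .
\]
The points $p_1,\dots,p_n$ bound a polygon $P$ that is star-shaped about $0$.
For $a\notin\{p_1,\dots,p_n\}$, define a Euclidean label on the star of $v_0$ by
\[
\kappa^a_0=1,\qquad \kappa^a_j=\tfrac12\eta_{0j}|p_j-a|^2 .
\]
Its edge lengths are
\[
l^a_{0j}=\frac{2}{|p_j-a|},\qquad l^a_{jk}=\frac{2|p_j-p_k|}{|p_j-a|\,|p_k-a|}.
\]
So its face $\triangle v_0v_jv_k$ is similar to $\triangle ap_kp_j$.
If $a$ is an interior point of $P$ and these triangles tile $P$, then $K_0(\kappa^a)=0$, and the two angles opposite $v_0v_j$ add up to the angle of $P$ at $p_j$.

By \eqref{Eq: ratio}, the label for $a=0$ is proportional to the one associated with $l$, so it is Delaunay.
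Hence all angles of $P$ are at most $\pi$, and $P$ is convex.
Consequently, $\kappa^a$ is flat and Delaunay for every interior point $a$ of $P$.

\textbf{Step 2: the choice of $a$.}
Write $to=(b^0,b')$, so that $(b^0)^2-|b'|^2=t^2$. Then
\[
\phi_0=1-b^0>0,\qquad \phi_j=\phi_0-\eta_{0j}(b^0-b'\cdot p_j).
\]
Completing the square, with $a=-b'/\phi_0$, gives
\[
\frac{2}{\eta_{0j}}\cdot\frac{\phi_j}{\phi_0}=|p_j-a|^2-\frac{1-t^2}{\phi_0^2}.
\]
By the choice of $v_0$, we have $e^{w_0-w_j}\geq\phi_j/\phi_0$ and $e^{w_0}>1/\phi_0$.
Let $\bar\kappa$ be the Euclidean label associated with $\bar l$ on the star of $v_0$. By \eqref{Eq: ratio},
\[
\frac{2}{\eta_{0j}}\cdot\frac{\bar\kappa_j}{\bar\kappa_0}
=\frac{2}{\eta_{0j}}\,e^{w_0-w_j}+e^{2w_0}>|p_j-a|^2,\qquad 1\leq j\leq n .
\]
Replacing $a$ by its nearest point in the convex set $P$ increases none of the distances $|p_j-a|$.
As the inequalities are strict, we may then move $a$ into the interior of $P$.
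Now $\bar\kappa_j/\bar\kappa_0>\kappa^a_j/\kappa^a_0$ for all $j\geq1$.
Weights with $\varepsilon\equiv0$ are regular, so Theorem \ref{Thm: E2} gives $K_0(\bar l)>K_0(\kappa^a)=0$, a contradiction.

Hence $w\leq0$.
If $\bar l$ also comes from a triangulation of $\mathbb{H}^2$, interchanging $l$ and $\bar l$ gives $w\equiv0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ahlfors} L. V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. 43 (1938), 359--364.

\bibitem{BL} A. I. Bobenko, C. O. R. Lutz, \emph{Decorated discrete conformal maps and convex polyhedral cusps}, arXiv:2305.10988.

\bibitem{DGM} S. Dai, H. Ge, S. Ma, \emph{Rigidity of the hexagonal Delaunay triangulated plane}, arXiv:1809.05882.

\bibitem{DW} S. Dai, T. Wu, \emph{Rigidity of the Delaunay triangulations of the plane}, arXiv:2305.02609.

\bibitem{Glickenstein} D. Glickenstein, \emph{Discrete conformal variations and scalar curvature on piecewise flat two- and three-dimensional manifolds}, J. Differential Geom. 87 (2011), 201--237.

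\bibitem{GT} D. Glickenstein, J. Thomas, \emph{Duality structures and discrete conformal variations of piecewise constant curvature surfaces}, Adv. Math. 320 (2017), 250--278.

\bibitem{He} Z.-X. He, \emph{Rigidity of infinite disk patterns}, Ann. of Math. 149 (1999), 1--33.

\bibitem{LLRZ} F. Luo, Y. Luo, Z. Rao, X. Zhao, \emph{Discrete uniformization of polyhedral surfaces}, arXiv:2608.22491.

\bibitem{LSW} F. Luo, J. Sun, T. Wu, \emph{Discrete conformal geometry of polyhedral surfaces and its convergence}, Geom. Topol. 26 (2022), 937--987.

\bibitem{LXZhang} Y. Luo, X. Xu, S. Zhang, \emph{Rigidity of infinite inversive distance circle packings in the plane}, preprint, 2022.

\bibitem{LXZ} Y. Luo, X. Xu, C. Zheng, \emph{Maximal principles in discrete conformal geometry with application to the rigidity of infinite triangulations}, arXiv:2208.04502.

\bibitem{Lutz} C. O. R. Lutz, \emph{Canonical tessellations of decorated hyperbolic surfaces}, arXiv:2206.13461.

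\bibitem{Penner} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\bibitem{PS} U. Pinkall, B. Springborn, \emph{A discrete version of Liouville's theorem on conformal maps}, arXiv:1911.00966.

\bibitem{Xu} X. Xu, \emph{Rigidity and deformation of discrete conformal structures on polyhedral surfaces}, arXiv:2103.05272.

\bibitem{Zhu} X. Zhu, \emph{The existence of inversive distance circle packing on polyhedral surface}, arXiv:2311.01272.

\end{thebibliography}

\end{document}
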